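# Milnor classes of hypersurfaces and the vanishing of a local degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Aluffi's formula for the Milnor class of a hypersurface in terms of the weighted Chern-Mather class of its singularity subscheme. The formula is obtained in the Chow group of the hypersurface, which may be nonreduced, over any algebraically closed field of characteristic 0. The main step is the remark that a certain map omits a ray, and therefore has local degree zero.

## §0. Introduction

A hypersurface $X$ of a nonsingular variety has a Schwartz-MacPherson class and a virtual Chern class. Their difference is called its Milnor class. Paolo Aluffi showed that the Milnor class is computed by the Chern-Mather classes of the supports of the components of the normal cone of the singularity subscheme $Y$ ([Aluffi2], Theorem 1.2). This note gives a simpler proof of that theorem.

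The difficulty is to expand the function $1_X$ in local Euler obstructions, that is, to find the characteristic cycle of $X$. Over $\mathbb C$ this can be read from a theorem of Ginzburg, proved with $\mathcal D$-modules ([Ginzburg], Theorem 3.2). Parusiński and Pragacz [P-P] derive it from the results of [B-M-M] and a multiplicity computation; the recent [Aluffi3] still takes the hypersurface case from them. The corresponding formula for classes was first proved in [Aluffi1], by following both sides through a resolution of singularities.

The most direct earlier proof we know is the one in [Aluffi2]. It blows up $Y$, then takes the normalized blow-up of the fiber over a point $p$, and compares Segre classes. The comparison rests on the equality
$$\operatorname{ord} f=\operatorname{ord}\mathcal I_Y+\operatorname{ord}\mathfrak m_p$$
along each new exceptional component, where $f$ is an equation of $X$. The chain rule gives $\ge$. For equality one must exclude a cancellation of leading terms, which [P-P] (Proposition 2.2) does by means of the transversality theorem for relative polar varieties.

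We replace the second blow-up, the comparison of Segre classes and the equality of orders by one observation: *along a real analytic arc leaving $X$ at $p$, both $|f|$ and the distance from $p$ initially increase.* This forces a local degree to vanish, and the vanishing is exactly the required expansion of $1_X$ at $p$. No multiplicity is computed. We use no resolution, index theorem, Milnor fiber or vanishing cycle, nor the functoriality of MacPherson's class. The observation does require the complex numbers, unlike the argument of [Aluffi2]. But it serves only to prove an equality of integers, which passes to other fields by the Lefschetz principle.

The tools are not new. The cone $\Gamma$ of §2 is Ginzburg's, in the global form found in [L-Z]; its projectivization is used in [Aluffi1] and [P-P]. Lemma 2.1 is a case of Lagrangian specialization, and Claim 2.2 is the case of Ginzburg's theorem that we need. We prove both. The arc argument is Milnor's ([Milnor], §3). Following intersection numbers with the differential of a distance function through a family of cycles is a familiar method ([Sabbah], [M-S]). Positive real parameters appear in the open embedding theorem of [S-V] and, for a different deformation, in [Liao]. Our contribution is the proof of Claim 2.2, and the resulting short route to the theorem.

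The theorem is stated in §1, along with standard facts on conormal spaces. It is proved in §2 and illustrated in §3.

## §1. Chern-Mather classes and conormal spaces.

Let $M$ be a nonsingular variety of dimension $n$ over an algebraically closed field $k$ of characteristic 0. Projective bundles parametrize lines. Pull-backs of bundles, and push-forwards by inclusions, are left implicit.

For a subvariety $Z\subset M$, let $\nu:\widetilde Z\to Z$ be the Nash blow-up, with its tautological bundle $T\subset\nu^*TM$. The Chern-Mather class and the local Euler obstruction of $Z$ are
$$c_{\rm Ma}(Z)=\nu_*\big(c(T)\cap[\widetilde Z]\big),\qquad \operatorname{Eu}_Z(p)=\int c(T)\cap s(\nu^{-1}(p),\widetilde Z).$$
Thus $\operatorname{Eu}_Z$ vanishes off $Z$. The characteristic function of a closed subscheme $X$ has a unique expansion $1_X=\sum b_j\operatorname{Eu}_{Z_j}$ with $Z_j\subset X$, and by definition ([MacPherson], [Kennedy])
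$$c_{\rm SM}(X)=\sum b_j\,c_{\rm Ma}(Z_j)\in A_*X.$$

Let $Y\subset M$ be a closed subscheme. Let $Y_i$ be the supports of the irreducible components of the normal cone $C_YM$, and $m_i$ the geometric multiplicities of these components. Aluffi's *weighted Chern-Mather class* is
$$c_{\rm wMa}(Y)=\sum_i(-1)^{\dim Y-\dim Y_i}\,m_i\,c_{\rm Ma}(Y_i).$$

From now on $X$ is the zero-scheme of a nonzero section of a line bundle $\mathcal L$ on $M$, and
$$c_F(X)=c(TM)\,c(\mathcal L)^{-1}\cap[X].$$
The singularity subscheme $Y$ of $X$ has local ideal $(f,\partial f/\partial z_1,\dots,\partial f/\partial z_n)$. Here $f$ is a local equation of $X$, and the coordinates $z_i$ are regular functions whose differentials form a basis of $T^*M$.

**Theorem 1.1** (Aluffi). *With this notation,*
$$c_{\rm wMa}(Y)=(-1)^{\dim X-\dim Y}\,c(\mathcal L)\cap\big(c_F(X)-c_{\rm SM}(X)\big)\quad\text{in }A_*X.$$

We will use the standard descriptions (1) and (2) below of $c_{\rm Ma}(Z)$ and $\operatorname{Eu}_Z$ (cf. [Sabbah], [Kennedy], [M-S]). They hold for arbitrary subvarieties, and we recall their derivations in order to fix the signs.

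The *conormal space* $T^*_ZM\subset T^*M$ is the closure of the conormal bundle of the nonsingular part of $Z$. It is irreducible of dimension $n$. If the bundle $N$ on $\widetilde Z$ is defined by
$$0\to N\to\nu^*T^*M\to T^\vee\to0,$$
then the total space of $N$ maps properly and birationally onto $T^*_ZM$.

Let $\pi:\mathbb P(T^*M)\to M$ be the projection and $h=c_1(\mathcal O(1))$. For $Z\ne M$,
$$c(TM)\cap\pi_*\frac{[\mathbb P(T^*_ZM)]}{1+h}=(-1)^{n-1-\dim Z}\,c_{\rm Ma}(Z)\quad\text{in }A_*Z.\tag{1}$$
Indeed, $(1+h)^{-1}\cap[\mathbb P(N)]$ pushes forward to $(-1)^{\operatorname{rk}N-1}c(N^\vee)^{-1}\cap[\widetilde Z]$ ([Fulton], §§3.1–3.2), and $c(TM)\,c(N^\vee)^{-1}=c(T)$.

Now let $k=\mathbb C$. Consider a continuous section $\sigma$, with compact zero set, of a complex vector bundle of rank $d$ on an open subset (in the classical topology) of a $d$-dimensional variety $V$. Its *index* is the value of the pull-back of the Thom class on the fundamental class. For a map to $\mathbb C^d$ near an isolated zero, this is the local degree. The index extends linearly to cycles, and has the following usual properties (for the last two see [Fulton], §§19.1–19.2).

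* (a) It is invariant under homotopies whose zeros stay in a compact set, and it is $0$ if there are no zeros.
* (b) It is invariant under proper birational pull-back.
* (c) If $\tau$ is an algebraic section given locally by a regular sequence, the index of a section $(\sigma,\tau)$ of a direct sum equals the index of $\sigma$ on the cycle of the zero-scheme of $\tau$.

Take coordinates $z$ centered at $p\in Z$, and write covectors as $\sum\xi_i\,dz_i$. Then $(p,0)$ is an isolated zero of the map $\xi+\bar z$ on $T^*_ZM$, and
$$\deg_{(p,0)}\big(\xi+\bar z:\ T^*_ZM\to\mathbb C^n\big)=(-1)^{\dim Z}\operatorname{Eu}_Z(p).\tag{2}$$

This rephrases MacPherson's topological definition of $\operatorname{Eu}$, which agrees with the algebraic one by [G-S]. Split $\nu^*T^*M=N\oplus T^\vee$ continuously, and write $\sum\bar z_i\,dz_i=(\sigma',\sigma'')$. By [MacPherson], §3, over a neighborhood of $p$ the section $\sigma''$ vanishes only on $\nu^{-1}(p)$, and its index is $(-1)^{\dim Z}\operatorname{Eu}_Z(p)$. (MacPherson uses $2\operatorname{Re}\sigma''=d\|z\|^2$. The sign compares the orientations of the real and complex duals of $T$.) On the total space of $N$, the map $\xi+\bar z$ becomes $(\xi+\sigma',\sigma'')$. The homotopy $(\xi+\lambda\sigma',\sigma'')$, $0\le\lambda\le1$, has constant zero set, since $\sigma'$ vanishes over $p$. So (2) follows from (a), (b) and (c).

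## §2. The Milnor class and a local degree.

*Proof of Theorem 1.1.* Let $E=\mathcal P^1\mathcal L\otimes\mathcal L^\vee$, where $\mathcal P^1\mathcal L$ is the bundle of principal parts. There is an exact sequence
$$0\to T^*M\to E\xrightarrow{\ t\ }\mathcal O_M\to0.$$
The first jet of the section defining $X$ is a map $\mathcal L^\vee\to E$. A local trivialization of $\mathcal L$ identifies $E$ with $T^*M\times\mathbb A^1$, with coordinates $(z,\xi,t)$, and identifies this map with $\lambda\mapsto(\lambda\,df,\lambda f)$.

Let $\Gamma\subset E$ be the closure of the image. It is a conical variety of dimension $n+1$, given over $M\smallsetminus X$ by
$$\xi=t\,\frac{df}{f}.\tag{3}$$
Let $\Gamma_0\subset T^*M$ be the Cartier divisor $t=0$ of $\Gamma$.

**Lemma 2.1.** *Every point of $\Gamma$ over $X$ belongs to $\Gamma_0$, and every irreducible component of $\Gamma_0$ is a conormal space.*

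*Proof of the lemma.* Work locally on $M$. Let $\Lambda$ be a component of the divisor $tf=0$ of $\Gamma$, and let $\Lambda'$ be a prime divisor mapping onto $\Lambda$ in the normalization of $\Gamma$. Near a general point of $\Lambda'$, both $\Lambda'$ and the normalization are nonsingular. There we may write $\Lambda'=\{u=0\}$ and $f=u^bv$, with $u$ a coordinate, $v$ a unit and $b\ge0$. By (3),
$$\sum\xi_i\,dz_i=b\,t\,\frac{du}u+t\,\frac{dv}v.$$
The left side is regular, so $u$ divides $t$ if $b>0$. If $b=0$, then $u$ divides $t$ because it divides $tf$. Thus $\Lambda\subset\Gamma_0$, which proves the first assertion.

Since $t/u$ is regular, and both $du$ and $t$ restrict to zero on $\Lambda'$, the form $\sum\xi_i\,dz_i$ restricts to zero on $\Lambda'$. Let $Z$ be the closure of the image of $\Lambda$ in $M$. The map $\Lambda'\to Z$ is generically smooth, so $\xi$ annihilates $T_zZ$ for general $(z,\xi)\in\Lambda$. Hence $\Lambda\subset T^*_ZM$, and both are irreducible of dimension $n$. ∎

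Over $M\smallsetminus X$, the scheme $\Gamma_0$ is the reduced zero section, by (3). The lemma therefore gives
$$[\Gamma_0]=[T^*_MM]+\sum_ja_j\,[T^*_{Z_j}M],\qquad Z_j\subset X.\tag{4}$$

**Claim 2.2.** $\displaystyle\quad 1_X=\sum_j(-1)^{n-1-\dim Z_j}\,a_j\operatorname{Eu}_{Z_j}.$

*Proof of the claim.* Both sides vanish off $X$, so fix $p\in X$. The variety $M$, the bundle $\mathcal L$ with its section, and the point $p$ are defined over the algebraic closure of a finitely generated subfield of $k$. This field embeds in $\mathbb C$. The formation of $\Gamma$, of the cycle (4), and of Euler obstructions commutes with extensions of algebraically closed fields. We may thus assume $k=\mathbb C$.

Center the coordinates at $p$. Near the point $o=(p,0,0)$ of $\Gamma$, consider
$$\Psi:\Gamma\to\mathbb C^n\times\mathbb C,\qquad\Psi(z,\xi,t)=(\xi+\bar z,\ t).$$
Its zeros are those of $\xi+\bar z$ on $\Gamma_0$. By (c), (4) and (2), the point $o$ is an isolated zero, and
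$$\deg_o\Psi=(-1)^n+\sum_j(-1)^{\dim Z_j}\,a_j\operatorname{Eu}_{Z_j}(p).$$
So the claim says that $\deg_o\Psi=0$. It suffices to show that, on some neighborhood of $o$, *the map $\Psi$ takes no value $(0,\delta)$ with $\delta$ real and positive.* For then (a) applies to the homotopy $\Psi-(0,\delta)$, $0\le\delta\le1$, which ends in a map without zeros.

Suppose $\Psi(z,\xi,t)=(0,\delta)$ with $\delta>0$. Since $t\ne0$, Lemma 2.1 gives $f(z)\neq0$. Then (3) gives $\sum\bar z_i\,dz_i+\delta\,df/f=0$. Taking real parts,
$$d\|z\|^2+\frac{\delta}{|f|^2}\,d|f|^2=0\quad\text{at }z.\tag{5}$$
The points off $X$ at which (5) holds for some $\delta>0$ form a real semialgebraic set $S$. If $p$ were in its closure, the curve selection lemma ([Milnor], Lemma 3.1) would give a real analytic arc $z(r)$, starting at $p$ and lying in $S$ for small $r>0$. On this arc $\|z\|^2$ and $|f|^2$ are analytic, zero at $r=0$, and positive for small $r>0$. Their leading Taylor coefficients are therefore positive, and so are their derivatives for small $r>0$. This contradicts (5). Hence $S$ misses a neighborhood of $p$, as needed. ∎

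It remains to projectivize. The field $k$ is again arbitrary. Since the components of $(df,f)$ generate the ideal of $Y$, the variety $\mathbb P(\Gamma)\subset\mathbb P(E)$ is the blow-up of $M$ along $Y$. Write $\pi$ for its projection to $M$, and $\mathcal X$, $\mathcal Y$ for the inverse images of $X$, $Y$. Let $h=c_1(\mathcal O(1))$; on $\mathbb P(T^*M)$ this is the class $h$ of §1.

The linear form $t$ is a section of $\mathcal O(1)$, with divisor $H=\mathbb P(\Gamma_0)$. Locally this section is $f$ divided by an equation of $\mathcal Y$, so
$$\mathcal X=H+\mathcal Y.$$
By Lemma 2.1, each component of $\mathcal Y$ is a component of $H$, hence is the projectivized conormal space of its image in $M$. Also $\mathcal Y=\mathbb P(C_YM)$, and no component of $C_YM$ is lost in projectivizing, because $C_YM$ has pure dimension $n>\dim Y$. Therefore
$$[H]=\sum a_j\,[\mathbb P(T^*_{Z_j}M)],\qquad[\mathcal Y]=\sum m_i\,[\mathbb P(T^*_{Y_i}M)].$$

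Define $\gamma:A_*\mathcal X\to A_*X$ by $\gamma(\alpha)=c(TM)\cap\pi_*\big((1+h)^{-1}\cap\alpha\big)$. By (1), Claim 2.2 and the definitions,
$$\gamma[H]=c_{\rm SM}(X),\qquad\gamma[\mathcal Y]=(-1)^{\dim X-\dim Y}c_{\rm wMa}(Y).$$
Intersection of Cartier divisors is commutative ([Fulton], Theorem 2.4), so $h\cap[\mathcal X]=c_1(\mathcal L)\cap[H]$ in $A_*\mathcal X$. Adding $[\mathcal X]=[H]+[\mathcal Y]$, we find
$$(1+h)\cap[\mathcal X]=c(\mathcal L)\cap[H]+[\mathcal Y].$$
Apply $\gamma$, using $\pi_*[\mathcal X]=[X]$ and the projection formula:
$$c(TM)\cap[X]=c(\mathcal L)\cap c_{\rm SM}(X)+(-1)^{\dim X-\dim Y}c_{\rm wMa}(Y)\quad\text{in }A_*X.$$
The left side is $c(\mathcal L)\cap c_F(X)$, and the theorem follows. ∎

## §3. Examples.

**Example 3.1.** For a weighted homogeneous equation the omitted ray can be seen directly. Suppose $f=\sum w_iz_i\,\partial f/\partial z_i$ with all $w_i>0$. Then $t=\sum w_iz_i\xi_i$ on $\Gamma$, so $\xi+\bar z=0$ forces
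$$t=-\sum w_i|z_i|^2\le0.$$
For general $f$, the curve selection lemma takes the place of Euler's relation.

**Example 3.2.** Let $X=mD$, with $D$ nonsingular and $m\ge2$. Locally $f=z_1^m$, and $\Gamma$ has equations $z_1\xi_1=mt$ and $\xi_2=\dots=\xi_n=0$. So $[\Gamma_0]=[T^*_MM]+[T^*_DM]$ for every $m$, and Claim 2.2 reads $1_X=\operatorname{Eu}_D$. Here $Y=(m-1)D$, and the theorem is the identity
$$(m-1)\,c(TD)\cap[D]=(1+mD)\,c(TM)\cap\left(\frac{m[D]}{1+mD}-\frac{[D]}{1+D}\right).$$

**Example 3.3.** Let $X\subset\mathbb P^2$ be a cuspidal cubic, with equation $y^2-x^3$ at the cusp $p$. The ideal of $Y$ is $(x^2,y)$. Along the reduced exceptional curve $F$ of the blow-up, $x$ and $y$ vanish to orders 1 and 2. If $X'$ is the proper transform of $X$, then
$$[\mathcal Y]=2[F],\qquad[\mathcal X]=[X']+3[F],\qquad[H]=[X']+[F].$$
Claim 2.2 gives $1_X=\operatorname{Eu}_X-\operatorname{Eu}_{\{p\}}$, in agreement with $\operatorname{Eu}_X(p)=2$. The theorem gives $c_{\rm SM}(X)-c_F(X)=2[p]$. Indeed $X$ has Euler characteristic 2, while a nonsingular cubic has Euler characteristic 0.
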